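\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lma}[prp]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prp]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title[Multiplicities of immersed spheres and Bernoulli numbers]
{Multiplicities of immersed spheres\\ and Bernoulli numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least multiplicity of self-intersection in each regular homotopy
class of immersions $S^n\to\R^{n+2}$ is determined for all large $n$.
For $n=4j-1$ it is the largest prime dividing the order of the Smale
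invariant modulo the denominator of $B_j/4j$, or $2j$ if that is
smaller. In a positive proportion of these dimensions every class
contains an immersion with at most triple points.

The main step is to represent the $p$-primary image of the
$J$-homomorphism by $p$-sheeted coverings of embedded hypersurfaces.
\end{abstract}
\maketitle

\section{Introduction}
The {\em multiplicity} of an immersion of a closed manifold is the
largest number of preimages of a point. Embeddings are the immersions
of multiplicity one. For an immersion $f$, let $m(f)$ be the least
multiplicity of an immersion regularly homotopic to $f$. Thus $m(f)$
measures how much self-intersection the regular homotopy class of $f$
forces. Every class contains a generic immersion of this least
multiplicity.

By Smale's theorem \cite{S}, immersions $f\colon S^{4j-1}\to\R^{4j+1}$
are classified up to regular homotopy by an integer $\Omega(f)$.
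General position gives $m(f)\le 2j$. Hughes and Melvin \cite{HM} proved
that $m(f)=1$ if and only if $\Omega(f)$ is divisible by $\mu_j$, the
denominator of $B_j/4j$. Here $B_1=\frac16$, $B_2=\frac1{30},\dots$
are the Bernoulli numbers.

In \cite{E}, Ekholm constructs a linking invariant from the $2j$-fold
points of a generic immersion, and derives from the theorem of Hughes
and Melvin a relation between its values and $\mu_j$. He also proposes
to connect such invariants with the cobordism theory of immersions. That
theory explains several classical theorems on forced points of the
highest multiplicity, see Banchoff \cite{Ba}, Freedman \cite{F}, and
Eccles \cite{Ec}. Ekholm and Sz\H{u}cs \cite{ES} compute $\Omega(f)$
from the singularities of a map which $f$ bounds. These results do not
say which of the values between $2$ and $2j$ are taken by $m(f)$.

In this paper we compute $m(f)$ for immersions of spheres of large
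dimension in codimension two (Theorem~\ref{main}). Each prime factor
$p$ of $\mu_j$ turns out to have a geometric meaning. If
$\Omega(f)$ is non-zero in the $p$-primary part of $\Z/\mu_j$, then $f$
has points of multiplicity at least $p$, or $p-1$ in the extreme case
$p=2j+1$. Nothing more is forced. In particular, the answer does not
depend on the power of $p$ involved, and $m(f)\le3$ for all $f$ in
infinitely many dimensions. For immersed hypersurfaces we obtain nearly
the same answer (Theorem~\ref{hyper}).

The lower bound is a short argument with the configuration space models
for cobordism of immersions of Koschorke and Sanderson \cite{KS} and
Sz\H{u}cs \cite{Sz}. The upper bound is the main work, and has two parts.

The first is homotopy theoretic. By the theorem of Kahn and Priddy
\cite{KP}, a $p$-primary framed cobordism class is represented by a
$p$-sheeted covering of some framed manifold. We show that for classes
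in the image of $J$ this manifold can be embedded in codimension one
(Theorem~\ref{cover}). We use maps between stunted classifying spaces
which extend multiplication by a power of $p$. Such maps are standard
in the study of the image of $J$, see \cite{DM,Gr,Th}. The point here
is that they exist after a single suspension, and so transport classes
from the stable range down to $\Sigma B\Sym_p$.

The second part is a surgery which turns the covering space into a
sphere without raising the multiplicity (Theorem~\ref{surg}). It
extends the classical construction of codimension two knots as
boundaries of thin handlebodies, which is also behind \cite{HM}.

The restriction to large dimensions comes only from the primes $2$ and
$3$. We do not make the bound explicit, and for these primes the
low-dimensional cases are left open.

\section{Statements of the main results}
An immersion $f$ of a homotopy $n$-sphere, $n\ge3$, in codimension one
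or two has a canonical normal framing. It therefore represents a class
$[f]$ in the framed cobordism group $\pi_n^s$. Let $P(f)$ be the
largest prime dividing the order of $[f]$, and put $P(f)=1$ if $[f]=0$.
For $f\colon S^{4j-1}\to\R^{4j+1}$ the order of $[f]$ is
$$
\mu_j/\gcd(\Omega(f),\mu_j),
$$
see Section~\ref{smale}. The primes dividing $\mu_j$ are those for
which $p-1$ divides $2j$.

\begin{thm}\label{main}
There is an integer $n_0$ such that the following holds for every
immersion $f\colon S^n\to\R^{n+2}$ with $n\ge n_0$.
\begin{itemize}
\item[{\rm (a)}] If $n=4j-1$ then $m(f)=\min\{P(f),2j\}$.
\item[{\rm (b)}] If $n\equiv0,1\pmod 8$ and $f$ is not regularly
homotopic to the standard embedding then $m(f)=2$.
\end{itemize}
In {\rm (a)}, the inequality $\ge$ holds for all $j$, and equality
holds for all $j$ if the order of $[f]$ is prime to $6$.
\end{thm}

In the remaining dimensions there is only one regular homotopy class.

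\begin{cor}\label{triple}
For a set of integers $j$ of positive density, every immersion
$S^{4j-1}\to\R^{4j+1}$ is regularly homotopic to one with at most
triple points.
\end{cor}

\begin{thm}\label{hyper}
If $n=4j-1\ge n_0$ and $f\colon S^n\to\R^{n+1}$ is an immersion then
$$
\min\{P(f),2j\}\le m(f)\le\max\{P(f)+1,4\}.
$$
\end{thm}

These results are proved in Section~\ref{pfmain}. The upper bounds
follow from the next two theorems.

\begin{thm}\label{cover}
Let $p$ be a prime and assume that $p\ge5$ or $n\ge n_0$. Then every
$p$-primary element of the image of $J\colon\pi_n(SO)\to\pi_n^s$ is
represented by an immersion of the form
$$
M\longrightarrow V\subset\R^{n+1},
$$
where $V$ is a closed embedded cooriented hypersurface and $M\to V$ is
a $p$-sheeted covering.
\end{thm}

Theorem~\ref{cover} is proved in Section~\ref{coverings}.

\begin{thm}\label{surg}
Let $S$ be a homotopy $n$-sphere, $n\ge5$, and let
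$f\colon S\to\R^{n+k}$ be an immersion. Assume that $[f]$ is represented
by a cooriented immersion $M^n\to\R^{n+1}$ of multiplicity at most $r$,
where $r\ge1$.
\begin{itemize}
\item[{\rm (a)}] If $k=2$ then $m(f)\le r$ for odd $n$, and
$m(f)\le\max\{r,2\}$ for even $n$.
\item[{\rm (b)}] If $k=1$ and $n=4j-1$ then $m(f)\le\max\{r+1,4\}$.
\end{itemize}
\end{thm}

Theorem~\ref{surg} is proved in Section~\ref{surgery}.

\section{Multiplicity, framings, and the image of $J$}
In this section we fix notation and collect the classical facts we need.

\subsection{An openness property}
\begin{lma}\label{open}
Let $h\colon W\to\R^N$ be an immersion of a compact manifold, and let
$Y\subset W$ be a compact set such that $h|Y$ has multiplicity at most
$r$. Then $Y$ has a neighborhood $U$ such that $h'|U$ has multiplicity
at most $r$ for all $h'$ sufficiently $C^1$-close to $h$.
\end{lma}
\begin{proof}
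There is $\delta>0$ such that all maps close to $h$ are injective on
all balls of radius $\delta$. If the lemma were false, there would be
maps $h_i\to h$ and $(r+1)$-tuples of points approaching $Y$, such that
$h_i$ is constant on the $i^{\rm th}$ tuple. The points of each tuple
have mutual distances at least $\delta$. A subsequence converges to
$r+1$ distinct points of $Y$ with the same image under $h$.
\end{proof}

In particular, an immersion can be made generic without raising its
multiplicity.

\subsection{The Smale invariant}\label{smale}
Let $S$ be an oriented homotopy $n$-sphere, $n\ge3$, and let $k=1$ or
$2$. The normal bundle of an immersion $f\colon S\to\R^{n+k}$ has an
oriented trivialization, unique up to homotopy. So $f$ trivializes
$TS\oplus\R^k$. By the Smale--Hirsch theorem \cite{S,H}, the homotopy
class of this trivialization determines $f$ up to regular homotopy. For
$k=2$ such a class is the same thing as a stable framing of $S$.

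For $f\colon S^n\to\R^{n+2}$, the difference between this framing and
the standard one is the Smale invariant $\Omega(f)\in\pi_n(SO)$.
Hence $[f]=\pm J(\Omega(f))$.

\subsection{The image of $J$}\label{imJ}
The following facts are due to Adams \cite{A1} and Quillen \cite{Q}.
For $n=4j-1$ the image of $J$ is cyclic of order $\mu_j$. Let $p$ be an
odd prime and put $q=2p-2$. The $p$-primary part of the image of $J$
vanishes unless $n=qm-1$ for some $m$, and then its order is
$p^{1+\nu_p(m)}$. For $n=8k$ and $n=8k+1$, $k\ge1$, the homomorphism $J$
is injective on $\pi_n(SO)=\Z/2$. The non-zero element of its image is
$\rho\eta$, respectively $\rho\eta^2$, where $\rho$ generates the image
of $J$ in dimension $8k-1$.

When a prime $p$ is fixed, spectra are localized at $p$. We write $\Sph$
for the sphere spectrum and $X_K$ for the localization of a spectrum
$X$ with respect to complex $K$-theory. We use two facts from Bousfield
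\cite{Bo}.
\begin{itemize}
\item[{\bf k1}] For $n=4j-1$, the $p$-primary image of $J$ maps
isomorphically to $\pi_n\Sph_K$.
\item[{\bf k2}] If $p$ is odd then $\pi_n\Sph_K=0$ for even $n>0$.
\end{itemize}

\section{Forced multiple points}
In this section we prove the lower bounds.

\begin{prp}\label{product}
Let $p$ be an odd prime and let $f\colon M^n\to\R^{n+2}$, $n\ge1$, be a
normally framed immersion of a closed manifold, of multiplicity $r<p$.
Then, locally at $p$, the class $[f]$ is a product $\beta\gamma$ with
$\beta\in\pi^s_{2r-1}$ and $\gamma\in\pi^s_{n+1-2r}$.
\end{prp}
\begin{proof}
Let $C$ be the space of finite subsets of $\R^\infty$ whose points have
labels in $S^2=D^2/\partial D^2$, where a point labelled by the base
point is deleted. Then $C\simeq\Omega^\infty\Sigma^\infty S^2$. Let
$C_r\subset C$ consist of the configurations of at most $r$ points.

Embed $M$ in $\R^\infty$ and use the framing to extend $f$ to an
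immersion $F\colon M\times D^2\to\R^{n+2}$. By Lemma~\ref{open} we may
assume that $F$ has multiplicity $r$ and is injective on each disk.
The rule $z\mapsto F^{-1}(z)$ defines a map $S^{n+2}\to C_r$, whose
class in $\pi_{n+2}(C)=\pi_n^s$ is $[f]$, see \cite{KS}.

Forgetting the positions of the points maps $C_r$ to the $r^{\rm th}$
symmetric product of $S^2$, which is $\C P^r$. On the $i^{\rm th}$
filtration quotient this is the projection from the homotopy orbits to
the orbits of the symmetric group $\Sym_i$ acting on $(S^2)^{\wedge i}$.
Since $i<p$, it is an isomorphism on $\Z_{(p)}$-homology. Both spaces
are simply connected, so $C_r\to\C P^r$ is a $p$-local equivalence.

Every map $S^{n+2}\to\C P^r$ lifts to $S^{2r+1}$. So, locally at $p$,
our map factors as $S^{n+2}\to S^{2r+1}\to C$. The first map stabilizes
to $\gamma$ and the second represents $\beta$.
\end{proof}

\begin{prp}\label{lower}
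For every immersion $f\colon S^{4j-1}\to\R^{4j+1}$ we have
$m(f)\ge\min\{P(f),2j\}$. For every $n\ge3$, an embedding
$f\colon S^n\to\R^{n+2}$ has $[f]=0$.
\end{prp}
\begin{proof}
An embedded sphere of codimension two bounds a cooriented Seifert
hypersurface. This is a framed null-cobordism, since the normal framing
of the sphere is unique. The second claim follows, and with it the first
when $P(f)\le2$.

Let $p=P(f)$ be odd, let $n=4j-1$, and assume that $r=m(f)<p$. By
Proposition~\ref{product}, the $p$-primary component of $[f]$ is a
product $\beta\gamma$. It is non-zero in $\pi_n\Sph_K$ by {\bf k1}.
The degree $n+1-2r$ of $\gamma$ is even, so by {\bf k2} it is zero.
Thus $r=2j$.
\end{proof}

\section{Surgery with bounded multiplicity}\label{surgery}
In this section Theorem~\ref{surg} is proved. Let
$u\colon M\to\R^{n+1}$ be the given immersion of multiplicity at most
$r$. By Lemma~\ref{open} we may take it to be generic.

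\subsection{A thin cobordism}\label{thin}
Choose a stably framed cobordism $W^{n+1}$ from $M$ to $S$, with the
framings defined by $u$ and $f$. Framed surgery in the interior makes
$W$ $c$-connected, where $c=\lfloor(n-1)/2\rfloor$. Then the pair
$(W,S)$ is $c$-connected and $c\le\dim W-4$. By Wall's theorem \cite{W},
$W$ is obtained from a collar on $S$ by adding handles of index greater
than $c$. Turning this decomposition over, we get a Morse function on
$W$, with minimum level $M$ and maximum level $S$, all of whose critical
points have index at most
$$
n-c=\lceil(n+1)/2\rceil.
$$

Let $D$ be the union of the descending manifolds of a gradient-like
vector field. Then $M\cup D$ is compact. Let $\varphi_t$, $t\ge0$, be
the downward flow, slowed down so that it is stationary on $M$. The
compact sets $\varphi_t(W)$ decrease to $M\cup D$, so any neighborhood
of $M\cup D$ contains $\varphi_t(W)$ for large $t$. Together with
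Lemma~\ref{open} this gives the following.

\begin{lma}\label{shrink}
If $h\colon W\to\R^{n+k}$ is an immersion whose restriction to $M\cup D$
has multiplicity at most $s$, then $m(h|S)\le s$.
\end{lma}
\begin{proof}
The maps $h\circ\varphi_t|S$ form a regular homotopy, and for large $t$
they have multiplicity at most $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{surg} (a)}
Call the last coordinate of $\R^{n+2}=\R^{n+1}\times\R$ the height.
Take a collar $M\times[0,2]\subset W$ and immerse it by
$h(x,t)=(u(x),t)$. Since $\pi_i(SO,SO(n+2))=0$ for $i\le n+1$, the
stable framing of $W$ comes from a trivialization of $TW\oplus\R$
which extends the one given by $h$ on the collar. We apply Hirsch's
theorem \cite{H} in its relative and $C^0$-dense form. It extends $h$
to an immersion $h\colon W\to\R^{n+2}$ which induces this
trivialization and has height greater than $1$ on
$$
U=W-M\times[0,1].
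$$

Perturb $h$ on $U$, keeping these properties, so that it is in general
position on the descending manifolds in $U$. These have dimension at
most $\lceil(n+1)/2\rceil$. Hence $h|D\cap U$ has no double points if
$n$ is odd, and no triple points if $n$ is even.

Now count preimages in $M\cup D$. A point of height at most $1$ has all
its preimages in the collar, so it has at most $r$. A point of height
greater than $1$ has all its preimages in $D\cap U$, so it has at most
one if $n$ is odd and at most two if $n$ is even.

The immersion $h|S$ induces on $S$ the restriction of the stable framing
of $W$, which is the framing of $f$. By Section~\ref{smale} it is
regularly homotopic to $f$. Lemma~\ref{shrink} completes the proof.\qed

\subsection{Proof of Theorem~\ref{surg} (b)}
Here $\dim W=4j$ and $j\ge2$. The immersions $u$ and $f$ trivialize $TW$
over $\partial W$. We first arrange that this trivialization extends.
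As above, it extends to a trivialization of $TW\oplus\R$. Expressing
the generator of the summand $\R$ in this frame gives a map
$(W,\partial W)\to(S^{4j},*)$. If its degree is zero then it is
null-homotopic relative to $\partial W$, and the trivialization of $TW$
extends.

Up to sign, twice the degree is the Euler number of $TW$ relative to
the trivialization on the boundary. A connected sum with
$S^{2j}\times S^{2j}$ raises this Euler number by $2$, and a connected
sum with $S^{2j-1}\times S^{2j+1}$ lowers it by $2$. So we can make the
degree zero, and afterwards all handles have index at most $2j+1$.

As there are no handles of top index, the theorem of Hirsch and Poenaru
\cite{H,Po} gives an immersion $h\colon W\to\R^{4j}$ which extends $u$
and induces the trivialization. Then $h|S$ is regularly homotopic to $f$.
Perturb $h$ in the interior, so that the descending manifolds are in
general position with respect to each other and to $u$. They have
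codimension at least $2j-1$. If a point has $a$ preimages in $M$ and $b$
preimages in $D-M$, then
$$
a\le r\quad\text{and}\quad a+b(2j-1)\le4j.
$$
So either $b\le1$, or $b=2$ and $a\le2$. Thus
$a+b\le\max\{r+1,4\}$, and Lemma~\ref{shrink} applies.\qed

\section{Coverings of embedded hypersurfaces}\label{coverings}
In this section Theorem~\ref{cover} is proved. Fix a prime $p$.
Cohomology has coefficients in $\F_p$, and filtration means mod $p$
Adams filtration.

\subsection{The transfer}
Let $X=\R P^\infty$ if $p=2$. If $p$ is odd, let $X$ be the localization
of $B\Sym_p$ with respect to $\Z_{(p)}$-homology. It is simply
connected and has one cell in each of the dimensions $qi-1$ and $qi$,
$i\ge1$, where $q=2p-2$. In both cases $\Sigma X$ is the
$p$-localization of $\Sigma B\Sym_p$. The transfer of the universal
$p$-sheeted covering gives a stable map
$$
\lambda\colon X\to\Sph.
$$

\begin{lma}\label{transfer}
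If $z\in\pi_{n+1}(\Sigma X)$ is an unstable homotopy class, then
$\lambda z\in\pi_n^s$ is represented by a $p$-sheeted covering of an
embedded hypersurface in $\R^{n+1}$.
\end{lma}
\begin{proof}
The group $\pi_{n+1}(\Sigma X)$ is the $p$-primary part of the finite
group $\pi_{n+1}(\Sigma B\Sym_p)$. The space $\Sigma B\Sym_p$ is a wedge
summand of $\Sigma(B\Sym_{p+})$, the Thom space of the trivial line
bundle over $B\Sym_p$. By transversality, $z$ gives a closed cooriented
hypersurface $V\subset\R^{n+1}$ with a map to $B\Sym_p$, that is, with
a $p$-sheeted covering $M\to V$. On framed cobordism the transfer takes
$V$ to $M$.
\end{proof}

We use two properties of $\lambda$.
\begin{itemize}
\item[{\bf t1}] Every stable map from a connected space to $\Sph$
lifts through $\lambda$.
\item[{\bf t2}] For $n>0$, the map
$\lambda\colon\pi_nX_K\to\pi_n\Sph_K$ is an isomorphism.
\end{itemize}
The first holds because $\lambda$ has a section on the base point
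components of the associated infinite loop spaces \cite{KP}. The second
is also well known. The cohomology of the cofiber of $\lambda$ is
acyclic for the Milnor operation $Q_1$. So the cofiber has no mod $p$
$K$-homology, and its $K$-localization is its rationalization, which has
homotopy only in degree zero.

\subsection{Classes of high filtration}
We shall construct classes with the correct image in $\pi_n\Sph_K$. It
is essential that they lie in the image of $J$, for otherwise the
surgery would produce exotic spheres. To show this we use the following
known estimates. For $n=4j-1$, put
\begin{gather*}
\gamma_2=\tfrac{3}{10}n+4+\nu_2(n+1),\qquad
\gamma_3=\tfrac{25}{184}n+20,\\
\gamma_p=\frac{(2p-1)n}{(2p-2)(p^2-p-1)}+3\quad(p\ge5),\\
\delta_p=\frac{n+1}{2p-2}-\log_p(n+1)-2.
\end{gather*}
\begin{itemize}
\item[{\bf f1}] A $p$-primary class in $\pi_n^s$ which has filtration
greater than $\gamma_p$ and vanishes in $\pi_n\Sph_K$ is zero.
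\item[{\bf f2}] The generator of $\pi_n(SO)$ stabilizes to a class of
filtration at least $\delta_p$ in $\pi_n^s(SO)$.
\end{itemize}
Statement {\bf f1} is due to Davis and Mahowald \cite[Corollary 1.3]{DM}
for $p=2$, to Gonz\'alez \cite[Theorem 5.1]{Go} for $p\ge5$, and to
Burklund \cite[Appendix B]{BHS} for $p=3$. The three cases are collected
in \cite[Section 7]{BHS}. Statement {\bf f2} is a weak form of the
estimate obtained from the Whitehead tower of $SO$ by Stolz \cite{St}
for $p=2$, and in \cite[Section 10]{BHS} for all $p$.

\begin{lma}\label{isJ}
Let $n=4j-1$ and assume that $\delta_p>\gamma_p$. Let $x\in\pi_n^s$ be a
$p$-primary class of filtration greater than $\gamma_p$, whose image
generates $\pi_n\Sph_K$. Then $x$ generates the $p$-primary image of $J$.
\end{lma}
\begin{proof}
By {\bf k1} there is a generator $\rho$ of the $p$-primary image of $J$
with the same image as $x$. Since $J$ is induced by a stable map
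$SO\to\Sph$, the filtration of $\rho$ is at least $\delta_p$ by {\bf f2}.
So $x-\rho=0$ by {\bf f1}.
\end{proof}

\subsection{Odd primes}
Let $p$ be odd. For $i\ge1$, let $X_i$ be the quotient of $X$ by its
$q(i-1)$-skeleton. Thus $X_1=X$, and there are cofibrations
$$
A_i\longrightarrow X_i\overset{\pi}{\longrightarrow}X_{i+1},\qquad
A_i=S^{qi-1}\cup_pe^{qi}.
$$
Recall that $K_0(X)=0$ and $K_1(X)\cong\Z/p^\infty$ in reduced
$K$-homology, and that each $A_i$ contributes one composition factor
$\Z/p$. In particular $K_1(X_i)\cong\Z/p^\infty$, and $\pi_*$ is onto
with kernel of order $p$.

\begin{lma}\label{oddmaps}
There are maps of spaces $\phi_i\colon\Sigma X_{i+1}\to\Sigma X_i$ which
are $K$-equivalences and are zero on reduced cohomology.
\end{lma}
\begin{proof}
The identity of the Moore space $\Sigma A_i$ has order $p$. So $p$ times
the identity of $\Sigma X_i$ factors as $\phi_i\circ\Sigma\pi$. On
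$K$-homology, both $\pi$ and multiplication by $p$ are onto with kernel
of order $p$. Hence $\phi_i$ is a $K$-equivalence. On cohomology,
$\pi^*\phi_i^*=0$ and $\pi^*$ is injective. Hence $\phi_i^*=0$.
\end{proof}

\begin{lma}\label{oddclass}
Let $n=qm-1$, $e=1+\nu_p(m)$, and $i=m-e+1$. There is a class
$y\in\pi_{n+1}(\Sigma X_i)$ whose stable Hurewicz image in $K_1(X_i)$
has order $p^e$.
\end{lma}
\begin{proof}
Let $N^a$ be the $a$-skeleton of the standard infinite lens space with
fundamental group $\Z/p$, and let $\xi$ be its canonical complex line
bundle. The stable tangent bundle of the manifold $N^n$ is
$(p-1)m\,\xi$. By Atiyah duality, $N^n/N^{qi-2}$ is dual to a shift of
the Thom spectrum of $-(p-1)m\,\xi$ over $N^{q(e-1)}$. On this skeleton
$\xi-1$ has order $p^{e-1}$ in $K$-theory \cite{Ka}, and $p^{e-1}$
divides $m$. So the bundle is stably trivial and the bottom cell of the
Thom spectrum splits off. Dually, there is a stable map
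$S^n\to N^n/N^{qi-2}$ of degree one on the top cell.

The inclusion $\Z/p\subset\Sym_p$ induces an isomorphism on mod $p$
homology in degree $n$. We thus get a stable map from $S^n$ to the
$qm$-skeleton of $X_i$, whose projection to $A_m$ generates $K_1(A_m)$.
The group $K_1$ of this skeleton is cyclic of order $p^e$ and injects
into $K_1(X_i)$. So the Hurewicz image has order $p^e$.

Finally, $m\ge p^{e-1}>2e-2$, so $m<2i$ and $n+1\le2qi-1$. As
$\Sigma X_i$ is $(qi-1)$-connected, the class desuspends to
$\pi_{n+1}(\Sigma X_i)$ by Freudenthal's theorem.
\end{proof}

\begin{prp}\label{odd}
Let $n=qm-1$, and assume that $p\ge5$ or that $m$ is large. Then there
is $z\in\pi_{n+1}(\Sigma X)$ such that $\lambda z$ generates the
$p$-primary image of $J$.
\end{prp}
\begin{proof}
With $y$ and $i$ as in Lemma~\ref{oddclass}, put
$$
z=\phi_1\circ\dots\circ\phi_{i-1}\circ y.
$$
The Hurewicz image of $z$ in $K$-homology has order $p^e$, so the order
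of $z$ in $\pi_nX_K$ is at least $p^e$. By {\bf t2} and {\bf k1}, the
image of $\lambda z$ generates $\pi_n\Sph_K\cong\Z/p^e$. The maps
$\lambda,\phi_1,\dots,\phi_{i-1}$ are all zero on cohomology, so
$\lambda z$ has filtration at least $i=m-\nu_p(m)>\delta_p$.

If $p=3$ then $\gamma_3<0.55\,m+20<\delta_3$ for large $m$. If $p\ge5$
and $m\ge p^2-p$, then $m\ge20$ and
$$
\gamma_p\le\tfrac{9}{19}m+3<m-\log_5m-4<\delta_p.
$$
In both cases Lemma~\ref{isJ} applies.

If $m<p^2-p$, the whole $p$-primary part of $\pi^s_{qm-1}$ is the image
of $J$, and the claim follows from {\bf k1}. Indeed, by Toda's
calculation \cite{To}, the other generators of odd degree in this range
have the form $\alpha_1\beta_1^r\beta_s$. Such a class has degree
$-1-2(r+1)$ modulo $q$. The first one of degree $-1$ modulo $q$ is
$\alpha_1\beta_1^{p-1}$, in degree $q(p^2-p)-1$.
\end{proof}

\subsection{The prime two}
Let $p=2$. For $i\ge0$ put
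$$
Y_i=\R P^\infty/\R P^{8i},\qquad A_i=\R P^{8i+8}/\R P^{8i},
$$
so that $Y_0=X$. Here $K_0(Y_i)=0$ and $K_1(Y_i)\cong\Z/2^\infty$, and
the projection $\pi\colon Y_i\to Y_{i+1}$ is onto on $K_1$ with kernel
of order $16$. As in Lemma~\ref{oddmaps}, any map $Y_{i+1}\to Y_i$ whose
composition with $\pi$ is multiplication by $16$ is a $K$-equivalence.

Let $\mathcal A$ be the Steenrod algebra. For a spectrum $Y$ of finite
type, let $Y\langle s\rangle\to Y$ be the $s^{\rm th}$ stage of a
minimal Adams resolution. A spectrum is {\em $b$-connective} if its
homotopy vanishes in degrees below $b$. We use two vanishing theorems
for $b$-connective $Y$, and one unstable result.
\begin{itemize}
\item[{\bf v1}] If $H^*Y$ is $Q_0$-acyclic then $Y\langle4s\rangle$ is
$(b+8s)$-connective (Adams \cite{A2}).
\item[{\bf v2}] If $H^*Y$ is $Q_0$- and $Q_1$-acyclic then
$\Ext^{s,t}_{\mathcal A}(H^*Y,\F_2)=0$ for $t-s<b+5s-c$, where $c$ is an
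absolute constant (Anderson and Davis \cite{AD}).
\item[{\bf v3}] The identity of $\Sigma\R P^8$ has order $16$. This is a
case of Mukai's theorem \cite{Mu} that the suspension order of an
even-dimensional real projective space equals its stable order.
\end{itemize}

\begin{lma}\label{twomaps}
There are stable $K$-equivalences $\psi_i\colon Y_{i+1}\to Y_i$ of
filtration at least $4$, and $K$-equivalences of spaces
$\phi_i\colon\Sigma Y_{i+1}\to\Sigma Y_i$, such that $\phi_i$ stabilizes
to $\psi_i$ for $i\ge1$.
\end{lma}
\begin{proof}
Multiplication by $16$ on $Y_i$ lifts stably to $Y_i\langle4\rangle$,
which is $(8i+9)$-connective by {\bf v1}. So the lift is null on $A_i$
and extends over $Y_{i+1}$. This gives $\psi_i$.

The map $\phi_0$ exists by {\bf v3}. Let $i\ge1$. The space $\Sigma Y_i$
is $(8i+1)$-connected and $\dim\Sigma^2A_i=8i+10\le2(8i+1)$. So the
groups $[\Sigma A_i,\Sigma Y_i]$ and $[\Sigma^2A_i,\Sigma Y_i]$ are
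stable. The first fact shows that $16$ times the identity of
$\Sigma Y_i$ extends over $\Sigma Y_{i+1}$. The second shows that every
stable extension, in particular $\psi_i$, is realized by an unstable one.
\end{proof}

\begin{lma}\label{lift}
Let $\psi=\psi_0\circ\dots\circ\psi_{i-1}\colon Y_i\to X$, where $i\ge1$
and $8i<n$. Every class $x\in\pi_n^s(X)$ of filtration greater than
$4i+(n-8i+c)/5$ lies in the image of $\psi$.
\end{lma}
\begin{proof}
Let $Z=X\langle4i\rangle$. It is $(8i+1)$-connective by {\bf v1}. The map
$\psi$ lifts to $\tilde\psi\colon Y_i\to Z$. This is a $K$-equivalence,
since mod $2$ Eilenberg--Mac\,Lane spectra have no $K$-homology.

We claim that $\tilde\psi$ induces an isomorphism on $Q_1$-homology. The
$Q_1$-homology of $H^*Y_i$ is $\F_2$ in degree $8i+2$. That of $H^*X$ is
$\F_2$ in degree $2$, and each step of the Adams resolution raises this
degree by $2$. So the $Q_1$-homology of $H^*Z$ is also $\F_2$ in degree
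$8i+2$. Consider the Adams spectral sequences for the connective Morava
$K$-homology $k(1)_*$ of $Y_i$ and of $Z$. In positive filtration each
consists of a single $v_1$-tower, and there is no room for
differentials. The towers occupy the same bidegrees. Since $\tilde\psi$
is an isomorphism after inverting $v_1$, it maps one tower
isomorphically to the other. This proves the claim.

Let $E=H\F_2\wedge Y_i$. Let $g\colon Y_i\to Z\vee E$ have as components
$\tilde\psi$ and the Hurewicz map, and let $C$ be its cofiber. Then $C$
is $(8i+1)$-connective and there is a short exact sequence
$$
0\to H^*C\to H^*Z\oplus H^*E\to H^*Y_i\to0.
$$
The module $H^*E$ is free, and $H^*Z$ and $H^*Y_i$ are $Q_0$-acyclic.
With the claim, it follows that $H^*C$ is $Q_0$- and $Q_1$-acyclic.

The class $x$ lifts to a class $\tilde x\in\pi_nZ$ of filtration greater
than $(n-8i+c)/5$. By {\bf v2}, the image of $(\tilde x,0)$ in the finite
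$2$-group $\pi_nC$ is zero. So $(\tilde x,0)=g_*y$ for some $y$, and
$\psi y=x$.
\end{proof}

\begin{prp}\label{two}
For all large $n=4j-1$ there is $z\in\pi_{n+1}(\Sigma\R P^\infty)$ such
that $\lambda z$ generates the $2$-primary image of $J$.
\end{prp}
\begin{proof}
By {\bf t1}, the stable map $SO\to\Sph$ which induces $J$ lifts to $X$.
By {\bf f2} we obtain a class $x\in\pi_n^s(X)$ of filtration at least
$\delta_2=\frac12n-O(\log n)$, such that $\lambda x$ generates the
$2$-primary image of $J$.

Put $i=\lfloor n/10\rfloor$. Then $4i+(n-8i+c)/5=0.44\,n+O(1)$. So for
large $n$, Lemma~\ref{lift} gives $y\in\pi_n^s(Y_i)$ with $\psi y=x$.
By {\bf k1} and {\bf t2}, $y$ generates $\pi_n(Y_i)_K$. Since
$\Sigma Y_i$ is $(8i+1)$-connected and $n+1\le16i+3$, the class $y$
desuspends to $\pi_{n+1}(\Sigma Y_i)$. Put
$$
z=\phi_0\circ\dots\circ\phi_{i-1}\circ y.
$$
All the $\phi$'s are $K$-equivalences, so the image of $\lambda z$
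generates $\pi_n\Sph_K$. The filtration of $\lambda z$ is at least
$4(i-1)=0.4\,n+O(1)$. For large $n$ both this number and $\delta_2$
exceed $\gamma_2$, and Lemma~\ref{isJ} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{cover}}
The classes $\lambda z$ with $z\in\pi_{n+1}(\Sigma X)$ form a subgroup of
$\pi_n^s$. By Lemma~\ref{transfer} it is enough to show that this
subgroup contains the $p$-primary image of $J$. For odd $p$ this is
Proposition~\ref{odd}, and for $p=2$ and $n=4j-1$ it is
Proposition~\ref{two}. For $p=2$ and $n=8k$ or $8k+1$, take the class
$z$ from dimension $8k-1$. By Section~\ref{imJ}, $\lambda(z\circ\eta)$
and $\lambda(z\circ\eta^2)$ generate the image of $J$ in these two
dimensions. In all other dimensions the image of $J$ is zero.\qed

\section{Proofs of Theorems~\ref{main} and~\ref{hyper}}\label{pfmain}
Let $f$ be an immersion of $S^n$ in codimension one or two, with
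$n\ge5$. Then $[f]$ lies in the image of $J$. Assume that $n\ge n_0$ or
that the order of $[f]$ is prime to $6$. Represent each non-zero primary
component of $[f]$ as in Theorem~\ref{cover}, and place the
hypersurfaces in disjoint balls. This gives a cooriented immersion
\begin{equation}\label{rep}
M\to\R^{n+1}\quad\text{of multiplicity at most $P(f)$ which
represents $[f]$.}
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
In (a), the lower bound is Proposition~\ref{lower}. The $r$-fold points
of a generic immersion have codimension $2r$ in $\R^{4j+1}$, so
$m(f)\le2j$. By \eqref{rep} and Theorem~\ref{surg} (a), $m(f)\le P(f)$.
This leaves only the last assertion for $j=1$. Since $\mu_1=24$, a class
of order prime to $6$ is then zero, and $m(f)=1$ by \cite{HM}.

In (b), $[f]$ has order two because $J$ is injective. So $m(f)\ge2$ by
Proposition~\ref{lower}, and $m(f)\le2$ by \eqref{rep} and
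Theorem~\ref{surg} (a).\qed

\subsection{Proof of Corollary~\ref{triple}}
By the theorem of von Staudt and Clausen, $\mu_j$ has the same prime
factors as the denominator of $B_j$. Erd\H{o}s and Wagstaff \cite{EW}
proved that this denominator is $6$ for a set of $j$ of positive
density. For all large $j$ in this set, $m(f)\le P(f)\le3$.\qed

\subsection{Proof of Theorem~\ref{hyper}}
Composition with the inclusion $\R^{n+1}\subset\R^{n+2}$ changes
neither the multiplicity nor the class $[f]$. So the lower bound
follows from Proposition~\ref{lower}. The upper bound follows from
\eqref{rep} and Theorem~\ref{surg} (b).\qed

\section{Examples and problems}
\subsection{Examples}
For immersions $S^{23}\to\R^{25}$ we have
$\mu_6=65520=2^4\cdot3^2\cdot5\cdot7\cdot13$, and a generic immersion
may have $12$-fold points. The classes with Smale invariants $13104$,
$9360$, and $5040$ have orders $5$, $7$, and $13$ modulo $\mu_6$. Their
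least multiplicities are $5$, $7$, and $12$.

For large $j$, the largest value of $m(f)$ is taken when $\Omega(f)=1$.
It equals the bound $2j$ given by general position exactly when $2j+1$
is prime. At the other extreme, if $j$ is a large prime congruent to $1$
modulo $3$ then $\mu_j=24$. In that case $m(f)=1$ if $24$ divides
$\Omega(f)$, $m(f)=3$ if $3$ does not divide $\Omega(f)$, and $m(f)=2$
otherwise.

\begin{rmk}
Some restriction on $n$ is needed in Theorem~\ref{cover} when $p=2$. By
Freedman's theorem \cite{F}, a generic cooriented immersion
$M^3\to\R^4$ which represents a generator of the $2$-primary part of
$\pi_3^s$ has a quadruple point. By Lemma~\ref{open}, this class is not
represented by a double covering of an embedded hypersurface.
\end{rmk}

\subsection{Problems}
{\em Does the formula in Theorem~\ref{main} {\rm (a)} hold for all $j$?}

Only the upper bound is in question, for classes of order divisible by
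$2$ or $3$, in finitely many dimensions.

\smallskip
{\em Can the gap in Theorem~\ref{hyper} be closed?}

In codimension two the handles are attached above the hyperplane which
contains $M$. In codimension one they may have to cross $M$, and this
costs an extra sheet.

\smallskip
{\em Is there a bound, depending only on $p$, for the least multiplicity
of a hypersurface representing an arbitrary $p$-primary class in
$\pi_n^s$?}

By Theorem~\ref{surg}, such bounds would extend the upper bound of
Theorem~\ref{main}, in a weaker form, to all exotic spheres.

\begin{thebibliography}{99}
\bibitem{A1} J. F. Adams, {\em On the groups $J(X)$, IV}, Topology
{\bf 5} (1966), 21--71.
\bibitem{A2} J. F. Adams, {\em A periodicity theorem in homological
algebra}, Proc. Cambridge Philos. Soc. {\bf 62} (1966), 365--377.
\bibitem{AD} D. W. Anderson and D. M. Davis, {\em A vanishing theorem in
homological algebra}, Comment. Math. Helv. {\bf 48} (1973), 318--327.
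\bibitem{Ba} T. F. Banchoff, {\em Triple points and surgery of immersed
surfaces}, Proc. Amer. Math. Soc. {\bf 46} (1974), 407--413.
\bibitem{Bo} A. K. Bousfield, {\em The localization of spectra with
respect to homology}, Topology {\bf 18} (1979), 257--281.
\bibitem{BHS} R. Burklund, J. Hahn, and A. Senger, {\em On the boundaries
of highly connected, almost closed manifolds}, Acta Math. {\bf 231}
(2023), 205--344.
\bibitem{DM} D. M. Davis and M. Mahowald, {\em The image of the stable
$J$-homomorphism}, Topology {\bf 28} (1989), 39--58.
\bibitem{Ec} P. J. Eccles, {\em Multiple points of codimension one
immersions of oriented manifolds}, Math. Proc. Cambridge Philos. Soc.
{\bf 87} (1980), 213--220.
\bibitem{E} T. Ekholm, {\em Invariants of generic immersions and
Bernoulli numbers}, arXiv:math/9904031.
\bibitem{ES} T. Ekholm and A. Sz\H{u}cs, {\em Geometric formulas for
Smale invariants of codimension two immersions}, Topology {\bf 42}
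(2003), 171--196.
\bibitem{EW} P. Erd\H{o}s and S. S. Wagstaff, Jr., {\em The fractional
parts of the Bernoulli numbers}, Illinois J. Math. {\bf 24} (1980),
104--112.
\bibitem{F} M. H. Freedman, {\em Quadruple points of $3$-manifolds in
$S^4$}, Comment. Math. Helv. {\bf 53} (1978), 385--394.
\bibitem{Go} J. Gonz\'alez, {\em A vanishing line in the
$BP\langle1\rangle$-Adams spectral sequence}, Topology {\bf 39} (2000),
1137--1153.
\bibitem{Gr} B. Gray, {\em Unstable families related to the image of
$J$}, Math. Proc. Cambridge Philos. Soc. {\bf 96} (1984), 95--113.
\bibitem{H} M. W. Hirsch, {\em Immersions of manifolds}, Trans. Amer.
Math. Soc. {\bf 93} (1959), 242--276.
\bibitem{HM} J. F. Hughes and P. M. Melvin, {\em The Smale invariant of a
knot}, Comment. Math. Helv. {\bf 60} (1985), 615--627.
\bibitem{KP} D. S. Kahn and S. B. Priddy, {\em The transfer and stable
homotopy theory}, Math. Proc. Cambridge Philos. Soc. {\bf 83} (1978),
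103--111.
\bibitem{Ka} T. Kambe, {\em The structure of $K_\Lambda$-rings of the
lens space and their applications}, J. Math. Soc. Japan {\bf 18} (1966),
135--146.
\bibitem{KS} U. Koschorke and B. Sanderson, {\em Self-intersections and
higher Hopf invariants}, Topology {\bf 17} (1978), 283--290.
\bibitem{Mu} J. Mukai, {\em Suspension order of the real even dimensional
projective space}, J. Math. Kyoto Univ. {\bf 43} (2003), 755--769.
\bibitem{Po} V. Poenaru, {\em Sur la th\'eorie des immersions}, Topology
{\bf 1} (1962), 81--100.
\bibitem{Q} D. Quillen, {\em The Adams conjecture}, Topology {\bf 10}
(1971), 67--80.
\bibitem{S} S. Smale, {\em The classification of immersions of spheres in
Euclidean spaces}, Ann. of Math. {\bf 69} (1959), 327--344.
\bibitem{St} S. Stolz, {\em Hochzusammenh\"angende Mannigfaltigkeiten und
ihre R\"ander}, Lecture Notes in Math. {\bf 1116}, Springer, 1985.
\bibitem{Sz} A. Sz\H{u}cs, {\em Cobordism groups of immersions with
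restricted self-intersection}, Osaka J. Math. {\bf 21} (1984), 71--80.
\bibitem{Th} R. D. Thompson, {\em The $v_1$-periodic homotopy groups of
an unstable sphere at odd primes}, Trans. Amer. Math. Soc. {\bf 319}
(1990), 535--559.
\bibitem{To} H. Toda, {\em $p$-primary components of homotopy groups, IV},
Mem. Coll. Sci. Univ. Kyoto Ser. A {\bf 32} (1959), 297--332.
\bibitem{W} C. T. C. Wall, {\em Geometrical connectivity, I}, J. London
Math. Soc. (2) {\bf 3} (1971), 597--604.
\end{thebibliography}
\end{document}
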